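\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\perf}{\operatorname{pm}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}
\title{Boundary conditions and the complexity of\\ the square lattice Ising model in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the ferromagnetic Ising model on a rectangular box of the square lattice, with the same coupling on every edge and the same field at every site. We show that its partition function, mean magnetization, susceptibility and mean energy are \#P-hard to compute, given the temperature, the field and the boundary spins. In zero field the partition function is computable in polynomial time. The hardness persists with all boundary spins equal, if the box is replaced by a simply connected region. At every fixed rational edge potential, the partition function is also NP-hard under randomized reductions for a dense set of fixed fields. The proofs construct a complex zero of the partition function of high multiplicity, whose leading coefficient counts the perfect matchings of an arbitrary graph.
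\end{abstract}

\section{Introduction}

\subsection{Background}

Let $\Lambda$ be a finite subset of $\Z^2$, and let $\partial\Lambda$ be the set of sites outside $\Lambda$ that have a neighbor in $\Lambda$. A \emph{boundary condition} $\tau$ fixes a spin, $+$ or $-$, at each site of $\partial\Lambda$. A \emph{configuration} $\sigma$ extends $\tau$ to $\Lambda$. The ferromagnetic Ising model with \emph{edge potential} $0<\beta<1$ and \emph{activity} $\lambda>0$ has the partition function
\begin{equation}\label{eq:Z}
Z(\Lambda,\tau;\beta,\lambda):=\sum_\sigma \beta^{d(\sigma)}\lambda^{|\sigma|}.
\end{equation}
Here $|\sigma|$ is the number of $+$ spins in $\Lambda$, and $d(\sigma)$ is the number of lattice edges that meet $\Lambda$ and join unequal spins. The parameters $\beta$ and $\lambda$ encode the temperature and the magnetic field, and $\lambda=1$ is zero field. With respect to the probability distribution defined by the terms of \eqref{eq:Z}, the \emph{mean magnetization} and the \emph{susceptibility} are the mean and variance of $|\sigma|$, and the \emph{mean energy} is the mean of $d(\sigma)$. The basic example of a region is the \emph{box}
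\[
\Lambda_{m,n}:=\{1,\dots,m-1\}\times\{1,\dots,n-1\}.
\]

Onsager~\cite{Ons} solved the model in zero field in 1944. The Pfaffian form of the solution~\cite{Kas,Fis} is an algorithm. It computes $Z(\Lambda_{m,n},\tau;\beta,1)$ in time polynomial in $m$ and $n$ for every $\beta$ and every $\tau$, because merging the boundary into one vertex gives a planar zero field model with edge potentials $\beta^{\pm1}$. No solution is known in a real non-zero field, and finding one is among the oldest problems in statistical mechanics (see~\cite{MM}).

Complexity theory is often invoked to explain this. Barahona~\cite{Bar} showed that finding ground states of planar Ising systems in a field is NP-hard. Sinclair and Srivastava~\cite{SS} extended the Lee-Yang theorem~\cite{LY} and deduced that, for the ferromagnet on planar graphs of bounded degree, even the mean magnetization is \#P-hard whenever $\lambda\neq1$.

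These results, however, concern graphs that are built to order. The hard instance is written into the interior of the graph, and an embedding in the lattice reproduces it as a pattern of missing sites or altered couplings. The model that physicists want to solve has a perfectly regular interior, and this regularity is what an exact solution would exploit. So the following question remains.

\smallskip\noindent
\textbf{Question:} \emph{Is the square lattice Ising model in a field hard to solve when there is no disorder of any kind in its interior?}
\smallskip

\noindent Some information must be allowed at the boundary. There are only polynomially many boxes of a given size, so the polynomials \eqref{eq:Z} for boxes with constant $\tau$ fit in a table of polynomial size. Computing them is therefore not \#P-hard unless \#P has polynomial size circuits. The natural candidates for the input are the boundary spins and the shape of the region.

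\subsection{Contributions}

We answer the question affirmatively for both kinds of input. Our main result concerns boxes.

\begin{theorem}\label{thm:main}
Given a box $\Lambda_{m,n}$, a boundary condition $\tau$, and rational $\beta,\lambda$ specified in unary, it is \#P-hard to compute the partition function. The same holds for the mean magnetization, the susceptibility and the mean energy. These problems remain \#P-hard when $(\beta,\lambda)$ is confined to any fixed non-empty open subset of $(0,1)\times(0,\infty)$, and $m\le n\le(1+\epsilon)m$ for any fixed $\epsilon>0$.
\end{theorem}

Thus, unless all of \#P is computable in polynomial time, the zero field algorithm has no extension to a range of non-zero fields. Our second result shows that the parameters need not be part of the input. Numerators always refer to fractions in lowest terms.

\begin{theorem}\label{thm:fixed}
Given a box and a boundary condition, the following quantities are NP-hard to compute, under randomized reductions.
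\begin{enumerate}
\item[(a)] The partition function, and the probability that a given site has spin $+$, for any fixed rationals $0<\beta<1$ and $0<\lambda\ne1$ such that some odd prime divides the numerators of both $\beta^2+1$ and $\lambda^2-1$.
\item[(b)] The mean magnetization and the susceptibility, for any fixed rational $0<\beta<1$, with $\lambda$ part of the input.
\item[(c)] The partition function and the mean energy, for any fixed rational $0<\lambda\neq1$ such that some odd prime divides the numerator of $\lambda^2-1$, with $\beta$ part of the input.
\end{enumerate}
\end{theorem}

\begin{remark}
The numerator of $\beta^2+1$ is at least $5$ and is not divisible by $4$, so it always has an odd prime factor $p$. Part~(a) applies to all $\lambda\ne1$ with $\lambda\equiv\pm1\pmod p$. Hence for \emph{every} rational $\beta$ it applies to a dense set of activities. One example is $\beta=1/2$, $\lambda=3/2$. Part~(c) covers all positive rationals $\lambda\neq1$ except those with $\lambda^{\pm1}=(2^j+1)/(2^j-1)$. We do not prove hardness at every fixed pair $(\beta,\lambda)$ with $\lambda\ne1$.
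\end{remark}

One might suspect that the hardness comes from a conflict between opposite boundary spins. Our third result rules this out. Call $\Lambda$ \emph{simply connected} if both it and its complement in $\Z^2$ are connected.

\begin{theorem}\label{thm:region}
The hardness of the partition function, mean magnetization, susceptibility and mean energy in Theorems~\ref{thm:main} and~\ref{thm:fixed} also holds when the box and $\tau$ are replaced by a simply connected region whose boundary spins are all $+$. It holds equally when they are all $-$.
\end{theorem}

When the boundary agrees with the field, these are ordinary ferromagnets, whose partition functions can be approximated in randomized polynomial time~\cite{JS}.

We now outline the method. Since $Z$ is a polynomial, we may study it near the unphysical point $\beta=i$, $\lambda=1$. There it is a quadratic Gauss sum over $\F_2$, whose degenerate directions are the paths of a billiard ball bouncing around the box at $45^\circ$. By changing boundary spins we can \emph{mark} any even number of these paths. In the expansion of $Z$ in powers of the field, a set of sites then contributes only if it meets every marked path. Each site lies on at most two paths, so the lowest order terms pair up the marked paths at their crossing points. The remaining boundary spins control the signs of the crossings. We choose them so that the crossings of two paths cancel unless the paths correspond to adjacent vertices of a given graph. The leading coefficient then counts the perfect matchings of that graph. For fixed parameters we use the fact that a physical point can be close to $(i,\pm1)$ in the $p$-adic metric.

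\subsection{Related Work}

Exact computation of the ferromagnetic partition function on general graphs was shown to be \#P-hard by Jerrum and Sinclair~\cite{JS}. Kotek~\cite{Kot} studied the Ising polynomial with a field on planar bipartite graphs, and Istrail~\cite{Ist} proved hardness for subgraphs of non-planar lattices. The complexity of averages was first addressed in~\cite{SS}, where the key step is to show that the Lee-Yang zeros of a connected ferromagnet are simple. Our argument uses the opposite phenomenon, at a complex temperature. Schulman, Sinclair and Srivastava~\cite{SSS} later recovered partition functions from averages without any assumption on the zeros, and Lemma~\ref{lem:interp} below is a version of their idea. We know of no earlier hardness result for the square lattice model with a homogeneous interior. Evidence of a different kind against exact solvability comes from the study of series expansions begun by Guttmann and Enting~\cite{GE}.

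The point $\beta=i$ is familiar in quantum physics. There the partition function is an amplitude of the cluster state, and Van den Nest, D\"ur and Briegel~\cite{VDB} used this state to show that the square lattice model with \emph{site-dependent} complex parameters can simulate other spin systems. The transfer matrix at this point is that of the self-dual kicked Ising chain~\cite{BKP}. Raussendorf~\cite{Rau} used the reflections at the ends of such a chain, together with \emph{time-dependent} global pulses, to perform universal quantum computation. Neither kind of variation is available to us. The description of the mod $2$ kernel of a grid by billiard paths is also known (see Barkley and Liu~\cite{BL}), and we include the short proof of the case we need.

\section{Preliminaries}

\subsection{The model}\label{sec:model}

We identify the spins $+$ and $-$ with the bits $1$ and $0$ in $\F_2$, and sets of sites with their indicator vectors. We write $|\tau|$ for the number of $+$ spins on the boundary. A site $(x,y)$ is \emph{even} or \emph{odd} according to the parity of $x+y$, and $\Lambda_\ev,\Lambda_\od$ denote the corresponding parts of $\Lambda$. The \emph{diagonal coordinates} of the site are
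\[
u=x+y,\qquad w=x-y.
\]
In these coordinates the even sites form $(2\Z)^2$, the neighbors of $(u,w)$ are the four points $(u\pm1,w\pm1)$, and the box is given by
\begin{equation}\label{eq:box}
0<u+w<2m,\qquad 0<u-w<2n.
\end{equation}

For a function $s$ from sites to $\F_2$, let $(Ls)_v$ be the sum of $s$ over the four neighbors of $v$. Note that $Ls=0$ whenever $s$ is a function of $u$ plus a function of $w$. Let
\[
Q(s):=\sum_{vv'}s_vs_{v'},
\]
where the sum is over the edges that meet $\Lambda$. We extend vectors $s\in\F_2^\Lambda$ by zero outside $\Lambda$, and write $\langle\cdot,\cdot\rangle$ for the inner product over $\Lambda$. For such $s$ and any configuration $h$,
\begin{equation}\label{eq:polar}
Q(h+s)\equiv Q(h)+Q(s)+\langle Lh,s\rangle\pmod2.
\end{equation}

In a box, every site of $\Lambda$ lies on four of the edges that meet $\Lambda$, and every site of $\partial\Lambda$ lies on one. Hence $d(\sigma)=4|\sigma|+|\tau|-2Q(\sigma)$ as integers, which gives
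\begin{equation}\label{eq:gauss}
i^{d(\sigma)}=i^{|\tau|}(-1)^{Q(\sigma)}.
\end{equation}

\subsection{Perfect matchings}

Let $\perf(H)$ be the number of perfect matchings of a simple graph $H$. All our reductions start from the following result.

\begin{theorem}[\cite{Val,VV}]\label{thm:valiant}
Computing $\perf(H)$ is \#P-hard. For every fixed odd prime $p$, computing $\perf(H)$ modulo $p$ is NP-hard under randomized reductions.
\end{theorem}

The second statement combines Valiant's reduction, which determines the number of satisfying assignments of a formula modulo $p$ from a $0/1$ permanent modulo $p$, with the Valiant-Vazirani theorem.

\subsection{Rational interpolation}

Let $\D$ denote the operator $z\frac{d}{dz}$. With $z=\lambda$, the mean magnetization is $\D\log Z$ and the susceptibility is $\D^2\log Z$. With $z=\beta$, the mean energy is $\D\log Z$.

\begin{lemma}\label{lem:interp}
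Let $Y\in\mathbb{Q}[z]$ have degree at most $K$ and be positive for $z>0$. Then $Y$ can be computed in polynomial time from either of the following:
\begin{enumerate}
\item[(i)] the values of $\D\log Y$ at $2K+1$ positive rationals, and a non-zero value $Y(z_0)$ at a rational $z_0$;
\item[(ii)] the values of $\D^2\log Y$ at $4K+1$ positive rationals, and a non-zero value $Y(z_0)$ at $z_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The given function $R$ is a ratio of two polynomials of degree at most $K'$, where $K'=K$ in case~(i) and $K'=2K$ in case~(ii). By linear algebra we find polynomials $P_1,P_2$ of degree at most $K'$, not both zero, with $P_1=RP_2$ at the $2K'+1$ given points. After clearing the denominator of $R$, this is an equation of degree at most $2K'$, so it holds identically. Thus $R=P_1/P_2$. The Taylor expansion of $R$ at $z_0$ now yields the first $K$ Taylor coefficients of $\log(Y/Y(z_0))$, and exponentiating the truncated series gives $Y$.
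\end{proof}

For any region and boundary condition, $Z$ is a known power of $\beta$ at $\lambda=0$, and it equals $(1+\lambda)^{|\Lambda|}$ at $\beta=1$. So an algorithm for the mean magnetization or the susceptibility at variable $\lambda$ yields $Z$ as a polynomial in $\lambda$. Likewise, an algorithm for the mean energy at variable $\beta$ yields $Z$ as a polynomial in $\beta$.

\section{A zero of high multiplicity}\label{sec:zero}

This section proves the algebraic statement behind all our results. It describes the expansion of $Z$ around $(\beta,\lambda)=(i,(-1)^\theta)$ in local coordinates $\delta$ and $t$. For Theorem~\ref{thm:main} alone, the reader may take $\theta=0$, $\Delta=1$ and $\delta=0$.

\begin{theorem}\label{thm:zero}
Let $H$ be a simple graph with $2k\ge2$ vertices and $\mu$ edges. Let $\theta\in\{0,1\}$, let $\Delta\ge1$ be an integer, and let $q\ge4(\mu+1)$ be an even integer. Put
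\[
g=4\Delta(2k+1),\qquad m=qg,\qquad n=(q+1)g,\qquad \Lambda=\Lambda_{m,n},\qquad r=|\Lambda_\od|+g/2+2k.
\]
In time polynomial in $m$, one can compute an integer $e$ and a boundary condition $\tau$, with no two $+$ spins adjacent, such that
\begin{equation}\label{eq:F}
F(\delta,t):=i^{-e}(1+t)^{|\Lambda|}\,Z\Bigl(\Lambda,\tau;\ i(1+2\delta),\ (-1)^\theta\,\frac{1-t}{1+t}\Bigr)
\end{equation}
is a polynomial with integer coefficients and has the following properties.
\begin{enumerate}
\item The coefficient of $\delta^\alpha t^\kappa$ is zero whenever $\alpha<\Delta(k-\kappa)$.
\item The coefficient of $\delta^0t^k$ is $2^r\perf(H)$.
\end{enumerate}
\end{theorem}

We keep this notation throughout the section. Note that $\gcd(m,n)=g$.

\begin{definition}[Billiard graph]
For an integer $z$, let $\rho(z)\in\{0,\dots,g\}$ be the distance from $z$ to the nearest multiple of $2g$. The \emph{labels} of the site with diagonal coordinates $(u,w)$ are $\rho(u)$ and $\rho(w)$. The \emph{billiard graph} $\Gamma$ is the multigraph on $\{0,\dots,g\}$ that has one edge for each site of $\Lambda$, joining its two labels. For $A\subseteq\Lambda$, we write $\mathrm{Odd}(A)$ for the set of labels that have odd degree in the edge set $A$, with loops counted twice.
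\end{definition}

A label names a family of diagonal lines that is closed under reflection in the sides of the box. Even sites have even labels and odd sites have odd labels. The sites $(x,y)=(1,1),(3,1),\dots,(g-1,1)$ form a path in $\Gamma$ through the labels $0,2,\dots,g$, in that order. We identify the vertices of $H$ with the \emph{terminal} labels
\[
T:=\{4\Delta j:\ 1\le j\le 2k\},
\]
all of which lie strictly between $0$ and $g$.

The proof rests on two lemmas. The first evaluates the Gauss sums
\[
G(A):=\sum_{s\in\F_2^\Lambda}(-1)^{Q(s)+\langle A,s\rangle},\qquad A\subseteq\Lambda.
\]

\begin{lemma}[Gauss sums]\label{lem:gauss}
If $\mathrm{Odd}(A)\ne\emptyset$, then $G(A)=0$. If $\mathrm{Odd}(A)=\emptyset$ and $A\subseteq\Lambda_\ev$, then $G(A)=2^{|\Lambda_\od|+g/2}$.
\end{lemma}

The second says that we can write $H$ into $\Gamma$ by assigning signs to diagonal lines.

\begin{lemma}[Choosing the signs]\label{lem:signs}
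There are explicit functions $\varepsilon,\varepsilon':2\Z\to\{\pm1\}$, both equal to $1$ on $[0,g)$, with the following property. For distinct $a,b\in T$, the sum of $\varepsilon(u)\varepsilon'(w)$ over the sites of $\Lambda$ with labels $\{a,b\}$ is $-4$ if $ab$ is an edge of $H$, and is $0$ otherwise.
\end{lemma}

We first deduce the theorem from the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
We define a reference configuration $h=h_1+h_2+\theta h_3$ on $\Lambda\cup\partial\Lambda$, and let $\tau$ be its restriction to $\partial\Lambda$.
\begin{itemize}
\item The function $h_1$ vanishes on odd sites, and on even sites $(-1)^{h_1}=\varepsilon(u)\varepsilon'(w)$. It is a function of $u$ plus a function of $w$, so $Lh_1=0$.
\item Let $X$ be the set of odd $x$ with $4\Delta(2j-1)<x<8\Delta j$ for some $1\le j\le k$. The function $h_2$ is the indicator of the boundary sites $(x,0)$ with $x\in X$. On $\Lambda$, the function $Lh_2$ is the indicator of $A_0:=\{(x,1):x\in X\}$. In $\Gamma$, the set $A_0$ consists of $k$ disjoint paths that pair up the terminals, so $\mathrm{Odd}(A_0)=T$.
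\item The function $h_3$ vanishes on odd sites, and on even sites it equals $\frac u2\left(\frac w2+1\right)$ modulo $2$. At an odd site, $Lh_3$ is a product of two factors, each a sum of two consecutive integers. So $Lh_3$ is the indicator of the odd sites. Also, $h_3=0$ whenever $u=w$ or $4\mid u$.
\end{itemize}
Adjacent sites have opposite parity, and the only odd boundary sites with spin $+$ are the $(x,0)$ with $x\in X$. Their neighbors on the boundary have $0<u=w<g$, so $h=0$ there. Hence no two $+$ spins of $\tau$ are adjacent.

Let $B:=Lh+\theta\Lambda\in\F_2^\Lambda$. By the above, $B=A_0+\theta\Lambda_\ev$. Since $2g\mid m$, the reflection $x\mapsto m-x$ exchanges the two labels of every site. It therefore pairs the edges of $\Gamma$ into parallel pairs, apart from fixed edges, which are loops. Thus $\mathrm{Odd}(\Lambda_\ev)=\emptyset$, and
\begin{equation}\label{eq:B}
B\subseteq\Lambda_\ev,\qquad \mathrm{Odd}(B)=T.
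\end{equation}

Choose $e$ so that $i^e=i^{|\tau|}(-1)^{Q(h)+\theta|h|+k}$. Write each configuration as $\sigma=h+s$ with $s\in\F_2^\Lambda$. By \eqref{eq:polar} and \eqref{eq:gauss},
\begin{equation}\label{eq:expand}
F(\delta,t)=(-1)^k\sum_{s\in\F_2^\Lambda}(-1)^{Q(s)+\langle B,s\rangle}
\prod_{vv'}\Bigl(1+\delta-\delta(-1)^{\sigma_v+\sigma_{v'}}\Bigr)
\prod_{v\in\Lambda}\Bigl(1+t(-1)^{\sigma_v}\Bigr),
\end{equation}
where the first product is over the edges that meet $\Lambda$. In particular $F\in\Z[\delta,t]$.

\smallskip\noindent\emph{Property 1.}
Expanding \eqref{eq:expand}, we see that the coefficient of $\delta^\alpha t^\kappa$ is an integer combination of sums $G(B+A+C)$. Here $A$ is a set of $\kappa$ sites, and $C$ is the sum modulo $2$ of the sets $\{v,v'\}\cap\Lambda$ over at most $\alpha$ chosen lattice edges $vv'$. Suppose that one of these sums is non-zero. Then $\mathrm{Odd}(A+C)=T$, by Lemma~\ref{lem:gauss} and \eqref{eq:B}.

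Consider the intervals of labels $I=[a-j,a+j]$ with $a\in T$ and $0\le j<\Delta$. For each of them put
\[
s_I(v):=\one[\rho(u)\in I]+\one[\rho(w)\in I]\in\F_2,
\]
where $(u,w)$ are the diagonal coordinates of $v$. Each $I$ contains exactly one terminal, so $\langle A+C,s_I\rangle=1$. The sites of $A$ have at most $2\kappa$ labels in total. Hence at least $2(k-\kappa)$ terminals have none of these labels in any of their intervals, and so at least $2\Delta(k-\kappa)$ intervals satisfy $\langle C,s_I\rangle=1$.

The two labels of a boundary site are equal, so $s_I$ vanishes on $\partial\Lambda$. A chosen edge $vv'$ therefore contributes $s_I(v)+s_I(v')$ to $\langle C,s_I\rangle$, even if one of its ends is on the boundary. In passing from $v$ to $v'$, each of $\rho(u)$ and $\rho(w)$ changes by one. A change by one enters or leaves at most one of our intervals. So each edge contributes to at most two intervals, and we conclude that $\alpha\ge\Delta(k-\kappa)$.

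\smallskip\noindent\emph{Property 2.}
By \eqref{eq:expand}, the coefficient of $\delta^0t^k$ is
\[
(-1)^k\sum_{A\subseteq\Lambda,\ |A|=k}G(B+A)\prod_{v\in A}(-1)^{h_v}.
\]
A term is non-zero only if $\mathrm{Odd}(A)=T$. Since $|A|=k$ and $|T|=2k$, this says that $A$ is a perfect matching of $T$ in $\Gamma$. Such an $A$ consists of even sites, so $G(B+A)=2^{|\Lambda_\od|+g/2}$. Each of its sites has $4\mid u$, because the terminals and $2g$ are multiples of $4$. Hence $(-1)^{h_v}=\varepsilon(u)\varepsilon'(w)$ on $A$.

We now group the sets $A$ according to the pairing of $T$ that they induce. For each pairing the sum factors over the pairs. By Lemma~\ref{lem:signs}, the total sign is $(-4)^k$ if the pairing is a perfect matching of $H$, and $0$ otherwise. The coefficient is therefore $2^{|\Lambda_\od|+g/2}\,4^k\perf(H)=2^r\perf(H)$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
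For a label $a$, put $s_a(v):=\one[\rho(u)=a]+\one[\rho(w)=a]\in\F_2$. This function vanishes on $\partial\Lambda$, so we may regard it as an element of $\F_2^\Lambda$, and $Ls_a=0$ on $\Lambda$. It is supported on sites of a single parity, so $Q(s_a)=0$. Moreover, $\langle A,s_a\rangle=1$ exactly when $a\in\mathrm{Odd}(A)$. By \eqref{eq:polar}, the substitution $s\mapsto s+s_a$ gives $G(A)=(-1)^{\langle A,s_a\rangle}G(A)$. This proves the first claim.

Now let $A\subseteq\Lambda_\ev$. Every edge has one odd end, so summing over the bits at odd sites gives
\begin{equation}\label{eq:kernel}
G(A)=2^{|\Lambda_\od|}\sum_{s\in\mathcal K}(-1)^{\langle A,s\rangle},\qquad
\mathcal K:=\{s\in\F_2^{\Lambda_\ev}:\ Ls=0\text{ on }\Lambda_\od\}.
\end{equation}
We show that $\mathcal K$ is spanned by the $s_a$ with $a$ even. Given $s\in\mathcal K$, extend it to $\Z^2$ by setting it to zero on the lines $x\in m\Z$ and $y\in n\Z$, and reflecting in these lines. The reflections preserve the parity of sites. The extension satisfies $Ls=0$ at every odd site: a site on a mirror line has two neighbors on that line, and its other two neighbors are mirror images. In diagonal coordinates, this says that $s$ sums to zero around every elementary square of $(2\Z)^2$. Hence $s=f(u)+f'(w)$ on even sites, for some $f,f':2\Z\to\F_2$.

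Since $s$ vanishes on the line $u=w$, we have $f=f'$. Since it vanishes on $u=-w$, the function $f$ is even. Since it vanishes on $u-w=2n$ and on $u+w=2m$, the function $f$ has periods $2n$ and $2m$, and hence period $2g$. So $f(z)$ depends only on $\rho(z)$, as required.

Thus $\mathcal K$ is the cut space of the part of $\Gamma$ on the even labels. This part is connected and has $g/2+1$ vertices, so $|\mathcal K|=2^{g/2}$. If $\mathrm{Odd}(A)=\emptyset$, every term of the sum in \eqref{eq:kernel} equals $1$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
We start from a background in which all crossings cancel. Let $\varepsilon_0(z)=1$ if $z\bmod 2g$ lies in $[0,g)$, and $\varepsilon_0(z)=-1$ otherwise. For $a\in T$ put $\psi_a(z):=\varepsilon_0(z)\one[\rho(z)=a]$. Thus $\psi_a(z)=\pm1$ when $z\equiv\pm a\pmod{2g}$, and $\psi_a(z)=0$ otherwise. As $z$ increases, $\rho(z)$ crosses the level $a$ upwards where $\psi_a=1$ and downwards where $\psi_a=-1$. Therefore
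\begin{equation}\label{eq:chord}
\sum_{z_1<z<z_2}\psi_a(z)=0\qquad\text{whenever }\rho(z_1)=\rho(z_2)\neq a.
\end{equation}
By \eqref{eq:box}, the sites of $\Lambda$ with a given even $u$ are those with $w$ even and
\[
\max(-u,\,u-2n)<w<\min(u,\,2m-u).
\]
Both endpoints are congruent to $\pm u$ modulo $2g$. So \eqref{eq:chord} shows that $\psi_b(w)$ sums to zero over these sites, for every terminal $b\ne\rho(u)$. In the same way, the sites with a given even $w$ have $|w|<u<\min(2m-w,\,w+2n)$, and $\psi_a(u)$ sums to zero over them for every terminal $a\ne\rho(w)$.

Next we insert the edges of $H$. Let the $j$th edge join the terminals $a_j<b_j$, where $1\le j\le\mu$. Put
\[
c_j=4gj,\qquad U_j=\{c_j+a_j,\ c_j+2g-a_j\},\qquad W_j=\{c_j-b_j,\ c_j+b_j\}.
\]
Let $\varepsilon$ be $\varepsilon_0$ with its sign reversed on $U=\bigcup_jU_j$, and let $\varepsilon'$ be $\varepsilon_0$ with its sign reversed on $W=\bigcup_jW_j$. The sets $U_j$ and $W_j$ lie in the interval $(c_j-g,\,c_j+2g)$. These intervals are disjoint and are contained in $(g,m)$. In particular $\varepsilon=\varepsilon'=1$ on $[0,g)$. Also, by \eqref{eq:box}, a pair $(u,w)\in U\times W$ is a site of $\Lambda$ if and only if $u>w$.

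For distinct terminals $a,b$, let $S_{ab}$ be the sum of $\varepsilon(u)\varepsilon'(w)$ over the sites of $\Lambda$ with $\rho(u)=a$ and $\rho(w)=b$. Then
\[
S_{ab}=\sum_{(u,w)\in\Lambda_\ev}\psi_a(u)\psi_b(w)\bigl(1-2\cdot\one[u\in U]\bigr)\bigl(1-2\cdot\one[w\in W]\bigr)
=4\sum_{\substack{u\in U,\ w\in W\\ u>w}}\psi_a(u)\psi_b(w),
\]
because the other three terms of the expansion vanish on summing along diagonals.

Consider the contribution of $U_j\times W_{j'}$ to the last sum. The function $\psi_a$ sums to zero over $U_j$, so the sum over all four pairs in $U_j\times W_{j'}$ is zero. If $j>j'$ then all four pairs have $u>w$, and if $j<j'$ then none does. In both cases the contribution is zero. If $j=j'$, we have
\[
c_j-b_j<c_j+a_j<c_j+b_j<c_j+2g-a_j,
\]
so the only pair omitted is $(c_j+a_j,\,c_j+b_j)$. The contribution is then $-\psi_a(c_j+a_j)\psi_b(c_j+b_j)$, which is $-1$ if $(a,b)=(a_j,b_j)$ and $0$ otherwise. Hence $S_{ab}+S_{ba}$ is $-4$ if $ab$ is an edge of $H$, and $0$ otherwise.
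\end{proof}

\section{Hardness on boxes}

In this section $H$ is an instance of the problem in Theorem~\ref{thm:valiant}. We may assume that it has $2k\ge2$ vertices and $\mu\ge k$ edges, since otherwise $\perf(H)$ is trivial to compute.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:zero} with $\theta=0$, $\Delta=1$, and $q$ the least even integer that is at least $\max\{4(\mu+1),1/\epsilon\}$. The resulting box has polynomial size, and $n/m=1+1/q\le 1+\epsilon$.

The function $Z(\Lambda,\tau;\beta,\lambda)$ is a polynomial of degree at most $2mn$ in each variable. The given open set contains a product grid of rational points with $8mn+1$ values in each coordinate, all of polynomial unary length. The values of $Z$ on this grid determine the polynomial. By Lemma~\ref{lem:interp}, applied along the lines of the grid, so do the values of any one of the three averages. From the polynomial we compute $F(0,t)$, whose coefficient of $t^k$ is $2^r\perf(H)$. The result now follows from Theorem~\ref{thm:valiant}.
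\end{proof}

\begin{remark}
This reduction uses only the first $k$ derivatives of $Z$ with respect to $\lambda$ at $\lambda=1$. So even in the solvable zero field model on a box, computing the $k$th moment of $|\sigma|$ is \#P-hard when $k$, $\beta$ and $\tau$ are given as input.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
In each case we compute $\perf(H)$ modulo a fixed odd prime $p$, which suffices by Theorem~\ref{thm:valiant}. We write $\Z_p$ for the ring of $p$-adic integers.

Suppose that $p$ divides the numerator of $\lambda^2-1$, where $0<\lambda\neq1$. Choose $\theta$ with $\lambda\equiv(-1)^\theta\pmod p$, and put
\begin{equation}\label{eq:t}
t=\frac{1-(-1)^\theta\lambda}{1+(-1)^\theta\lambda},\qquad\text{so that}\qquad\lambda=(-1)^\theta\,\frac{1-t}{1+t}.
\end{equation}
The denominator in the formula for $t$ is congruent to $2$ modulo $p$. So $t$ is a non-zero rational whose $p$-adic valuation $\nu$ is at least $1$. We apply Theorem~\ref{thm:zero} with this $\theta$, with the constant $\Delta=\nu+1$, and with $q=4(\mu+1)$.

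\smallskip\noindent\emph{Part (a).}
Since $\beta^2\equiv-1\pmod p$, Hensel's lemma gives a square root of $-1$ in $\Z_p$ that is congruent to $\beta$ modulo $p$. Equation \eqref{eq:F} is an identity of polynomials over $\Z[i]$, so it remains valid with this root in place of $i$. We then have $\beta=i(1+2\delta)$ with $\delta\in p\Z_p$.

A monomial $\delta^\alpha t^\kappa$ has valuation at least $\alpha+\kappa\nu$. If it occurs in $F$ and $\kappa<k$, then by property~1 its valuation is at least $(\nu+1)(k-\kappa)+\kappa\nu>k\nu$. If $\kappa\ge k$, its valuation also exceeds $k\nu$, unless $(\alpha,\kappa)=(0,k)$. So property~2 gives
\begin{equation}\label{eq:cong}
t^{-k}(1+t)^{|\Lambda|}\,Z(\Lambda,\tau;\beta,\lambda)\equiv\beta^e\,2^r\perf(H)\pmod p,
\end{equation}
where the left side is a rational number that lies in $\Z_p$. Both $\beta$ and $2$ are invertible modulo $p$. Hence a single value of $Z$ determines $\perf(H)$ modulo $p$.

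Now suppose that we can compute only the probability that a given site has spin $+$. Flipping the spin of a boundary site $v'$, whose neighbor in the box is $v$, multiplies $Z$ by
\[
\beta\Pr[\sigma_v=\tau_{v'}]+\beta^{-1}\Pr[\sigma_v\ne\tau_{v'}].
\]
By flipping one spin at a time, we can therefore compute the ratio of the partition functions for any two boundary conditions. Let $\tau'$ and $e'$ be given by Theorem~\ref{thm:zero}, with the same $\theta$, $\Delta$ and $q$, for the graph that consists of $k$ disjoint edges. This graph has exactly one perfect matching. By \eqref{eq:cong}, the ratio of the partition functions for $\tau$ and $\tau'$ is congruent to $\beta^{e-e'}\perf(H)$ modulo $p$.

\smallskip\noindent\emph{Part (b).}
Let $p$ be an odd prime factor of the numerator of $\beta^2+1$. By Lemma~\ref{lem:interp}, either average yields $Z$ as a polynomial in $\lambda$. We evaluate it at $\lambda=p+1$ and apply part~(a).

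\smallskip\noindent\emph{Part (c).}
By ordinary interpolation or by Lemma~\ref{lem:interp}, we obtain $Z$ as a polynomial in $\beta$. Evaluating it at the complex number $\beta=i$ gives the rational number $F(0,t)$, with $t$ as in \eqref{eq:t}. Properties~1 and~2 show that $t^{-k}F(0,t)\equiv2^r\perf(H)\pmod p$.
\end{proof}

\section{Hardness with constant boundary conditions}

We now remove the $+$ spins from the boundary. We simulate them by attaching paths and interpolating, as is done for vertex activities in~\cite{SS}. The paths fit into the lattice because no two $+$ spins in Theorem~\ref{thm:zero} are adjacent.

\begin{lemma}\label{lem:spikes}
Let $0<\beta<1$ and $\lambda>0$ be rational, and let $\tau$ be a boundary condition on a box $\Lambda$ with no two $+$ spins adjacent. Then $Z(\Lambda,\tau;\beta,\lambda)$ can be computed in polynomial time from the partition functions, at the same $\beta$ and $\lambda$, of $|\tau|+1$ simply connected regions of polynomial size whose boundary spins are all $-$.
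\end{lemma}

\begin{proof}
For $\ell\ge0$, form $\Lambda(\ell)$ by adding to $\Lambda$, for each boundary site with spin $+$, a straight path of $\ell$ sites that starts at that site and points away from the box. Distinct paths are at lattice distance at least $2$ from each other. So $\Lambda(\ell)$ is simply connected, and the two lateral neighbors of each path site lie outside it. We give all its boundary sites the spin $-$.

Let $P^+_\ell$ and $P^-_\ell$ be the total weight of one path and all the edges incident to it, given that the adjacent site of the box has spin $+$ or $-$ respectively. For $\ell=0$ this means the weight of the single boundary edge. Then $P_0^+=\beta$, $P_0^-=1$, and
\[
P^+_{\ell+1}=\beta P^-_\ell+\lambda\beta^2P^+_\ell,\qquad
P^-_{\ell+1}=P^-_\ell+\lambda\beta^3P^+_\ell.
\]
The ratios $z_\ell=P_\ell^+/P_\ell^-$ are obtained by iterating the map $z\mapsto(\beta+\lambda\beta^2z)/(1+\lambda\beta^3z)$. Since $\beta<1$, this map is strictly increasing on the positive reals and $z_1>\beta=z_0$. So the $z_\ell$ are distinct.

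Summing over the spins on the paths gives
\[
Z(\Lambda(\ell),-;\beta,\lambda)=(P_\ell^-)^{|\tau|}\,Y(z_\ell),
\]
where $Y$ is a polynomial of degree at most $|\tau|$ that does not depend on $\ell$. The values for $0\le\ell\le|\tau|$ determine $Y$. A boundary spin $+$ corresponds to the weights $(P^+,P^-)=(1,\beta)$, so $Z(\Lambda,\tau;\beta,\lambda)=\beta^{|\tau|}Y(1/\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
First let all boundary spins be $-$. In each statement about an average, Lemma~\ref{lem:interp} converts an algorithm for that average into an algorithm for $Z$ on the same regions. Lemma~\ref{lem:spikes} then computes $Z$ for the boxes and boundary conditions of Theorem~\ref{thm:zero}. These are the only instances used in the proofs of Theorems~\ref{thm:main} and~\ref{thm:fixed}, so those proofs apply.

Reversing all spins gives $Z(\Lambda,+;\beta,\lambda)=\lambda^{|\Lambda|}Z(\Lambda,-;\beta,1/\lambda)$. The map $\lambda\mapsto1/\lambda$ sends open sets to open sets, and it preserves the numerator of $\lambda^2-1$ up to sign. The case in which all boundary spins are $+$ follows.
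\end{proof}

\section{Future Work}

We expect the problem to be \#P-hard at every fixed rational pair with $0<\beta<1$ and $\lambda\neq1$. Our method requires the pair to be $p$-adically close to $(i,\pm1)$, and it then yields only a count modulo $p$. It also does not handle exact squares, because Lemma~\ref{lem:signs} needs the sides of the box to be much larger than $\gcd(m,n)$.

Our results concern finite regions, and they do not exclude a closed form for the free energy in the infinite volume limit. The closest finite question is whether the partition function of a box with constant, free or periodic boundary conditions is complete for $\#\mathrm{P}_1$, the class of counting problems with unary input~\cite{Val2}.

Finally, it would be interesting to prove analogous results for other unsolved homogeneous models, such as the monomer-dimer and hard-square models. For these we know of no parameter value at which the partition function becomes a Gauss sum.

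\end{document}
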